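\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\newt}[1]{{\mathcal N}(#1)}

\title[Reducible Polynomials with Few Terms]{Reducible Polynomials with Few Terms\\ in Many Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12E05, 13P05, 14M25, 52B20}
\keywords{Sparse Polynomial, Irreducibility, Newton Polytope, Toric Variety}

\begin{document}

\begin{abstract}
We determine how few terms a reducible complex polynomial can have, given the dimension $n$ of its Newton polytope. For $1\le b\le n/2$, a polynomial with fewer than $(b+1)(n-b+1)$ terms is the product of an irreducible polynomial and a polynomial in fewer than $b$ monomials. This is sharp for all $n$ and $b$. As applications, we extend the theorem of Fried and Schinzel on quadrinomials to every dimension, and we find the least number of terms of an irreducible polynomial that becomes reducible when its variables are replaced by powers.
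\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a Laurent polynomial with complex coefficients. Write $t(f)$ for its number of terms, and call the dimension of its Newton polytope the \emph{dimension} of $f$. Up to a monomial factor, $f$ is a Laurent polynomial in $\dim f$ monomials and in no fewer. A classical problem is to describe the reducible polynomials of a given dimension with a given number of terms, with no restriction on their degrees or coefficients.

The difficulty is cancellation. If none occurs in a product $gh$, then its support is a sumset, and sumsets of large dimension are large~\cite{Ruzsa}. In general, only the vertices of the Newton polytope are certain to survive, and a product of dimension $n$ may have just $n+1$ of them. The criteria of Ostrowski~\cite{Ostrowski} and Gao~\cite{Gao} that use only the Newton polytope cannot rule out such products.

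The problem goes back to Ritt~\cite{Ritt} and Gourin~\cite{Gourin}, who studied how an irreducible polynomial factors when its variables are replaced by powers. Fried and Schinzel~\cite{FS} solved it for four terms. They showed that a reducible quadrinomial of dimension at least two either splits into two parts with a common factor, or belongs to a short list that includes $(U+V)^2-1$ and $U^3+V^3+1-3UV$. In arbitrary dimension $n$, the closest result known to us is the criterion of Schinzel~\cite{Schinzel} that a polynomial with fewer than $2n$ terms is irreducible. (We cite this criterion from memory. We do not use it, and we claim no novelty for it.) More recent work gives finiteness theorems for families with a fixed number of terms~\cite{FMZ,AS}, and bounds for factors of sparse polynomials that depend on the degree~\cite{BSV,CS}.

Here we pass from the linear range $t(f)<2n$ to a quadratic range, and we find the exact thresholds. Let $\dim f=n$ and $1\le b\le n/2$. We prove that if $f=gh$ and both factors have dimension at least $b$, then
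\[
t(f)\ \ge\ (b+1)(n-b+1)
\]
(Theorem~\ref{th:product}). Below this bound, $f$ is an irreducible polynomial times a polynomial of dimension less than $b$, and the second factor is a greatest common divisor of parts of $f$ (Theorem~\ref{th:structure}). The bound is attained for all $n$ and $b$. Its largest value is
\[
\tau(n):=\left\lfloor (n+2)^2/4\right\rfloor .
\]
Thus, with fewer than $\tau(n)$ terms, reducibility is always explained by a common factor of parts. At $\tau(n)$ terms, differences of squares give the first exceptions. The quadrinomials of Fried and Schinzel occur at $\tau(2)=4$.

We use this to list all reducible polynomials of dimension $n\ge3$ with at most $\max(2n,3n-4)$ terms (Theorem~\ref{th:FS}). We also show that $\tau(n)$ is the least number of terms of an irreducible polynomial of dimension $n$ that becomes reducible under a substitution of powers (Theorem~\ref{th:powers}). We do not classify reducible polynomials with $\tau(n)$ or more terms, except for six terms in dimension three. In particular, we leave open the case of five terms in dimension two.

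Our method has classical antecedents. The span of $f$ and its logarithmic partial derivatives is a tangent space to a torus orbit. Adding such spaces one at a time is the method of Terracini's lemma and of tangential projections, and the principle that a very singular hyperplane section forces a large embedding dimension is that of Zak's theorem on tangencies; see~\cite{Zak}. We need neither theorem. What we use is that every translate of a reducible polynomial is reducible with the same support, and that mixed volumes force the singular loci of many translates to meet.

Section~\ref{sec:prelim} collects facts on Laurent polynomials and toric varieties. Section~\ref{sec:count} bounds the number of terms of a polynomial by means of the singular loci of its translates. Section~\ref{sec:products} applies this to products, and Section~\ref{sec:apps} contains the applications.

\section{Preliminaries}\label{sec:prelim}

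\subsection{Laurent Polynomials and Slices}
A \emph{term} is a nonzero constant times a monomial. The terms are the units of $\CC[x_1^{\pm},\dots,x_N^{\pm}]$, and irreducibility always refers to this ring. The \emph{support} of $f=\sum c_ax^a\neq0$ is the set of $a\in\ZZ^N$ with $c_a\ne0$, and its convex hull is the \emph{Newton polytope} $\newt{f}$. For a set $F\subset\RR^N$, put $f|_F:=\sum_{a\in F}c_ax^a$.

For a polytope $P$, let $V(P)$ be the real span of the differences of points of $P$. We write $V(f):=V(\newt{f})$, so that $\dim f=\dim V(f)$ and $t(f)\ge\dim f+1$. Since $\newt{gh}=\newt{g}+\newt{h}$, we have
\[
V(gh)=V(g)+V(h).
\]
A polynomial of dimension one is a term times a product of binomials $x^e-c$, where $e\in\ZZ^N$ is a fixed primitive vector.

The lattice $V(f)\cap\ZZ^N$ is a direct summand of $\ZZ^N$, and each factor of $f$ is a term times a polynomial supported in this lattice. When studying the factors of a polynomial of dimension $n$, we may therefore assume that $N=n$.

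Let $W\subset\RR^n$ be a rational subspace of dimension $d$. After an invertible monomial change of variables, we have $x=(x',x'')$, where $W$ is spanned by the exponents of the $d$ variables $x'$. Write
\[
f=\sum_\alpha f_\alpha(x')\,(x'')^\alpha .
\]
The nonzero $f_\alpha$ are the \emph{$W$-slices} of $f$. A polynomial $h$ with $V(h)\subset W$ is a term times a polynomial in $x'$, so it divides $f$ if and only if it divides every $W$-slice.

Up to units, $f$ has finitely many factors. Choose $c\in(\CC^\times)^d$ at which no slice of any factor vanishes, and for each factor $g$ put $\bar g:=g(c,x'')$. Then $\bar g$ has one term for each slice of $g$, and $V(\bar g)$ is the image of $V(g)$ in $\RR^n/W$.

\begin{Lemma}\label{lem:slices}
Let $\dim f=n$, let $h$ be a factor of $f$ of dimension $d$, and take $W=V(h)$. Then every $W$-slice of $f$ has dimension $d$, and
\[
t(f)\ \ge\ (d+1)\,t(\bar f)\ \ge\ (d+1)(n-d+1).
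\]
\end{Lemma}

\begin{proof}
Each slice is a polynomial in $d$ variables that is divisible by $h$. It thus has dimension $d$ and at least $d+1$ terms. The number of slices is $t(\bar f)$, and $\dim\bar f=n-d$.
\end{proof}

\subsection{Toric Varieties}
Let $\Delta\subset\RR^n$ be a lattice polytope of dimension $n$, and let $X$ be the toric variety of its normal fan. It is an irreducible projective variety of dimension $n$ with an action of $T:=(\CC^\times)^n$. A \emph{summand} is a lattice polytope $P$ such that $\Delta=P+Q$ for some lattice polytope $Q$. We use the following standard facts; see~\cite[Sections 3.1, 3.4, 5.4]{Fulton}, \cite{CLS}, and, for the positivity of mixed volumes,~\cite[Section 5.1]{Schneider}.

\begin{Fact}\label{fact:toric}\
\begin{enumerate}
\item The $T$-orbits $O_F$ of $X$ correspond to the faces $F$ of $\Delta$. The orbit $O_F$ is a torus with character lattice $V(F)\cap\ZZ^n$, on which $T$ acts by translations, and $O_\Delta=T$.
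\item Each summand $P$ determines a line bundle $L_P$ on $X$, whose sections are the Laurent polynomials supported in $P$. If $P+Q$ is a summand, then $L_{P+Q}=L_P\otimes L_Q$, compatibly with multiplication of polynomials.
\item If $v$ is a vertex of $F$, then the section $x^v$ of $L_\Delta$ has no zero on $O_F$. For every section $s$ of $L_\Delta$, the restriction of $s/x^v$ to $O_F$ is $x^{-v}(s|_F)$.
\item For summands $P_1,\dots,P_n$, the intersection number $L_{P_1}\cdots L_{P_n}$ is $n!$ times their mixed volume. It is positive if and only if there are linearly independent vectors $v_i\in V(P_i)$.
\end{enumerate}
\end{Fact}

\begin{Lemma}\label{lem:meet}
Let $P_1,\dots,P_k$ be summands, and suppose that there are linearly independent vectors $v_i\in V(P_i)$. For any sections $s_i$ of $L_{P_i}$, the set of common zeros of $s_1,\dots,s_k$ in $X$ is nonempty and has dimension at least $n-k$.
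\end{Lemma}

\begin{proof}
Extend $v_1,\dots,v_k$ to a basis of $V(\Delta)=\RR^n$. By Fact~\ref{fact:toric}(4), the number $L_{P_1}\cdots L_{P_k}\cdot L_\Delta^{n-k}$ is positive. The class $L_{P_1}\cdots L_{P_k}$ is represented by a cycle supported on the common zeros of the $s_i$, so this set is not empty. It is locally defined by $k$ equations, which gives the bound on its dimension.
\end{proof}

The lemma makes no genericity assumption, and the common zeros may all lie outside $T$.

\section{From Singular Loci to Numbers of Terms}\label{sec:count}

Let $\theta_i:=x_i\,\partial/\partial x_i$. These operators do not enlarge supports, and they span the translation-invariant vector fields on the torus. The first lemma says that the logarithmic gradient of a polynomial of full dimension is a dominant map. This is probably known, but we give a proof, as it is the step that needs characteristic zero.

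\begin{Lemma}\label{lem:gradient}
Let $\varphi$ be a Laurent polynomial of dimension $d$ in $d$ variables. There is a point $q\in(\CC^\times)^d$ with $\varphi(q)\ne0$ at which the differentials of $\theta_1\varphi/\varphi,\dots,\theta_d\varphi/\varphi$ are linearly independent.
\end{Lemma}

\begin{proof}
Choose $w\in\RR^d$ whose coordinates are linearly independent over $\QQ$, and call $w\cdot a$ the weight of $a\in\ZZ^d$. Distinct vectors have distinct weights. Multiplying $\varphi$ by a term changes each $\theta_i\varphi/\varphi$ by a constant, so we may assume that $\varphi$ is $1$ plus terms of positive weight.

We work with formal series that have finitely many terms below each weight. Write $\log\varphi=\sum_{a\in B}\gamma_ax^a$ with all $\gamma_a\ne0$. Exponentiating shows that the support of $\varphi$ lies in the span of $B$, so $B$ spans $\RR^d$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
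\det\big(\theta_i\theta_j\log\varphi\big)=\sum_{\{a_1,\dots,a_d\}\subset B}\det(a_1,\dots,a_d)^2\,\gamma_{a_1}\cdots\gamma_{a_d}\,x^{a_1+\dots+a_d}.
\end{equation}

For $k=1,\dots,d$, let $a_k^*$ be the element of least weight in $B$ outside the span of $a_1^*,\dots,a_{k-1}^*$. Let $a_1,\dots,a_d$ be any basis contained in $B$, listed by increasing weight. One of $a_1,\dots,a_k$ lies outside that span, so $w\cdot a_k\ge w\cdot a_k^*$. Hence $\{a_1^*,\dots,a_d^*\}$ is the unique basis of least total weight, and its term in~\eqref{eq:CB} does not cancel. The rational function $\det(\theta_i(\theta_j\varphi/\varphi))$ is therefore nonzero, and a general $q$ has the required property.
\end{proof}

For the rest of this section, $f$ has dimension $n$ in $n$ variables, and $X$ is the toric variety of $\Delta=\newt{f}$. Let $E$ be the span of the monomials of $f$. This is a space of sections of $L_\Delta$ of dimension $t(f)$. For $y\in T$, the \emph{translate} $f_y(x):=f(y_1x_1,\dots,y_nx_n)$ has the same support as $f$. Define
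\[
J_y:=\operatorname{span}\{f_y,\theta_1f_y,\dots,\theta_nf_y\}\subset E,
\]
and let $\Sigma_y\subset X$ be the set of common zeros of $J_y$. Its intersection with $T$ is the singular locus of $f_y$. For a closed set $Z\subset X$, let $E(Z)$ be the space of elements of $E$ that vanish at every point of $Z$.

\begin{Lemma}\label{lem:restrict}
Let $Z\subset X$ be a nonempty closed set of dimension $e$. There is $y\in T$ such that the image of $J_y$ in $E/E(Z)$ has dimension at least $e+1$.
\end{Lemma}

\begin{proof}
There is a face $F$ such that $Z\cap O_F$ has dimension $e$. Choose a point $p$ at which $Z\cap O_F$ is smooth of dimension $e$. Let $v$ be a vertex of $F$ and put $\varphi:=x^{-v}(f|_F)$. The Newton polytope of $\varphi$ is $F-v$, so $\varphi$ has full dimension on the torus $O_F$. Let $q\in O_F$ be given by Lemma~\ref{lem:gradient}. (If $F$ is a vertex, then $\varphi$ is a nonzero constant and $q=p$.) Choose $y\in T$ with $yp=q$, and let $\varphi_y$ be the corresponding translate of $\varphi$.

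Divide the sections by $x^v$ and restrict them to $O_F$. By Fact~\ref{fact:toric}(3), $f_y$ and $\theta_if_y$ become
\[
y^v\varphi_y\qquad\text{and}\qquad y^v(\theta_i+v_i)\varphi_y .
\]
The $\theta_i$ span the invariant vector fields on $O_F$. After a further division by $\varphi_y$, which does not vanish at $p$, the space $J_y$ thus yields the constant function $1$ and functions whose differentials span the cotangent space of $O_F$ at $p$. Some $e$ of these functions have independent differentials on $Z\cap O_F$ at $p$. Together with $1$, they are linearly independent on $Z\cap O_F$.
\end{proof}

\begin{Theorem}\label{th:count}Let $e_0,\dots,e_b$ be nonnegative integers with $e_0=n$. Suppose that for each $1\le m\le b$ and all $y_1,\dots,y_m\in T$, the set $\Sigma_{y_1}\cap\dots\cap\Sigma_{y_m}$ is nonempty and has dimension at least $e_m$. Then
\[
t(f)\ \ge\ \sum_{m=0}^b(e_m+1).
\]
\end{Theorem}

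\begin{proof}
Put $Z_0:=X$. For $m=0,\dots,b$, let $y_{m+1}$ be the point given by Lemma~\ref{lem:restrict} for $Z_m$, and put $Z_{m+1}:=Z_m\cap\Sigma_{y_{m+1}}$. By hypothesis, $Z_m$ is nonempty and has dimension at least $e_m$ for each $m\le b$. The last set $Z_{b+1}$ may be empty. We obtain a chain
\[
0=E(Z_0)\subset E(Z_1)\subset\dots\subset E(Z_{b+1})\subset E .
\]
The space $J_{y_{m+1}}$ lies in $E(Z_{m+1})$, and its image modulo $E(Z_m)$ has dimension at least $e_m+1$. Hence $\dim E(Z_{m+1})-\dim E(Z_m)\ge e_m+1$. Summing over $m$ proves the theorem.
\end{proof}

\section{Products with Few Terms}\label{sec:products}

A product is singular wherever its factors meet. Theorem~\ref{th:count} turns this into a lower bound for its number of terms.

\begin{Theorem}\label{th:product}
Let $f=gh$ have dimension $n$, and let $b\ge0$ be an integer with $b\le\dim g$, $b\le\dim h$, and $b\le n/2$. Then
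\[
t(f)\ \ge\ (b+1)(n-b+1).
\]
In particular, if $\dim g=\dim h=n$, then $t(f)\ge\tau(n)$.
\end{Theorem}

\begin{proof}
Assume that there are $n$ variables. The polytopes $P:=\newt{g}$ and $Q:=\newt{h}$ are summands of $\newt{f}$. The polynomials $g_y$ and $\theta_ig_y$ are sections of $L_P$, while $h_y$ and $\theta_ih_y$ are sections of $L_Q$. Since
\[
f_y=g_yh_y\qquad\text{and}\qquad\theta_if_y=(\theta_ig_y)h_y+g_y(\theta_ih_y),
\]
the set $\Sigma_y$ contains all common zeros of $g_y$ and $h_y$ in $X$.

Extend a basis of $V(g)\cap V(h)$ to bases of $V(g)$ and of $V(h)$. Their union is a basis of $\RR^n$. For every $k$ with $n-\dim h\le k\le\dim g$, it can be divided into $k$ vectors of $V(g)$ and $n-k$ vectors of $V(h)$. The choice $k=\max(b,n-\dim h)$ lies in this range and satisfies $b\le k\le n-b$. There are thus $b$ vectors in $V(g)$ and $b$ vectors in $V(h)$ that are together linearly independent.

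Let $m\le b$. By Lemma~\ref{lem:meet}, the common zeros of $g_{y_1},h_{y_1},\dots,g_{y_m},h_{y_m}$ form a nonempty set of dimension at least $n-2m$. Theorem~\ref{th:count} gives
\[
t(f)\ \ge\ \sum_{m=0}^b(n-2m+1)=(b+1)(n-b+1).
\]
For $b=\lfloor n/2\rfloor$, this number is $\tau(n)$.
\end{proof}

The case $b=1$ recovers the criterion that a polynomial of dimension $n\ge2$ with fewer than $2n$ terms is irreducible.

\begin{Example}\label{ex:segre}
The product
\[
(1+x_1+\dots+x_b)(1+x_{b+1}+\dots+x_n)
\]
has dimension $n$ and exactly $(b+1)(n-b+1)$ terms. Theorem~\ref{th:product} is therefore sharp for all $1\le b\le n/2$. \hfill$\diamond$
\end{Example}

\begin{Example}\label{ex:squares}
The bound $\tau(n)$ is also attained by factors of full dimension. Choose $r,s\ge0$ with $r+s=n-1$ and $|r-s|\le1$, and put
\[
A:=1+x_1+\dots+x_r,\qquad B:=1+x_{r+1}+\dots+x_{n-1}.
\]
Both $A+x_nB$ and $A-x_nB$ have dimension $n$. Their product $A^2-x_n^2B^2$ has $\binom{r+2}{2}+\binom{s+2}{2}=\tau(n)$ terms. \hfill$\diamond$
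\end{Example}

\begin{Remark}
The theorem holds over every field of characteristic zero, as the coefficients of $g$ and $h$ generate a field that embeds in $\CC$. It fails in characteristic $p$, where $(1+x_1+\dots+x_n)^p$ has $n+1$ terms. \hfill$\diamond$
\end{Remark}

We will also need a version for repeated factors.

\begin{Lemma}\label{lem:square}
If $g^2$ divides $f$ and $\dim g=\dim f=n$, then $t(f)\ge\binom{n+2}{2}$.
\end{Lemma}

\begin{proof}
Write $f=g^2h$. Then $\theta_if=g\,(2h\,\theta_ig+g\,\theta_ih)$, so $\Sigma_y$ contains the zeros of $g_y$ in $X$. By Lemma~\ref{lem:meet}, Theorem~\ref{th:count} applies with $b=n$ and $e_m=n-m$.
\end{proof}

Theorem~\ref{th:product} concerns one factorization into two parts. Combined with slicing, it controls the complete factorization.

\begin{Theorem}\label{th:structure}
Let $\dim f=n$ and $1\le b\le n/2$. If $t(f)<(b+1)(n-b+1)$, then
\[
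f=p\,h,\qquad\text{with $p$ irreducible and }\dim h<b.
\]
Moreover, $h$ is the greatest common divisor of the $V(h)$-slices of $f$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{th:product}, whenever $f$ is written as a product of two factors, one of them has dimension less than $b$. Write $f=p_1\cdots p_k$ with each $p_j$ irreducible, and let $i$ be the least index with $\dim(p_1\cdots p_i)\ge b$. Put
\[
g_1:=p_1\cdots p_{i-1},\qquad g_2:=p_i,\qquad g_3:=p_{i+1}\cdots p_k .
\]
Then $g_1$ and $g_3$ have dimension less than $b$.

Suppose that $\dim g_2<b$ as well. Renumber the three factors so that $d:=\dim g_1$ is the largest of their dimensions. Then $n/3\le d\le n/2-1$. Any two of the spaces $V(g_j)$ span a space of dimension at most $2b-2<n$, so neither $V(g_2)$ nor $V(g_3)$ lies in $W:=V(g_1)$.

Slice along $W$. The polynomial $\bar f$ has dimension $n-d\ge2$, and it is a term times $\bar g_2\bar g_3$, where both factors have positive dimension. Theorem~\ref{th:product} gives $t(\bar f)\ge2(n-d)$. The function $(d+1)(n-d)$ is increasing for $d\le(n-1)/2$, so Lemma~\ref{lem:slices} yields
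\[
t(f)\ \ge\ 2(d+1)(n-d)\ \ge\ \frac{4n(n+3)}{9}\ >\ \frac{(n+2)^2}{4},
\]
where the last inequality holds for all $n\ge2$. This contradicts the hypothesis on $t(f)$.

Hence $\dim p_i\ge b$, and so $h:=f/p_i$ has dimension less than $b$. The greatest common divisor of the $V(h)$-slices of $f$ is a multiple of $h$ that divides $f$. Its dimension is less than $b$, so it is not divisible by $p_i$. It therefore equals $h$ up to a unit.
\end{proof}

Example~\ref{ex:segre} shows that the conclusion can fail when $t(f)=(b+1)(n-b+1)$. Between the extreme values of $b$, every such failure has this form.

\begin{Corollary}\label{cor:equality}
Let $\dim f=n$, $2\le b\le n/2-1$, and $t(f)=(b+1)(n-b+1)$. Either the conclusion of Theorem~\ref{th:structure} holds, or $f=ph$ with $t(h)=b+1$, $t(p)=n-b+1$, and $V(f)=V(p)\oplus V(h)$.
\end{Corollary}

\begin{proof}
We have $(b+2)(n-b)-t(f)=n-2b-1>0$. Theorem~\ref{th:structure}, applied with $b+1$, gives $f=ph$ with $p$ irreducible and $\dim h\le b$. Suppose that $\dim h=b$. Equality then holds in Lemma~\ref{lem:slices}, so $f$ has $n-b+1$ slices along $V(h)$, each of dimension $b$ with $b+1$ terms. Since $b+1<2b$, each slice is irreducible, and is therefore a term times $h$. Thus $t(h)=b+1$, and $p$ has one term for each slice. It follows that $\dim p\le n-b$, so the sum $V(p)+V(h)$ is direct.
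\end{proof}

\section{Applications}\label{sec:apps}

\subsection{The Fried--Schinzel Theorem in Higher Dimensions}
A polynomial is divisible by a binomial exactly when its slices along some line have a common nonzero root. This is the analog of the first alternative in the theorem of Fried and Schinzel. In dimensions greater than two, and in the following range, their list of exceptions is replaced by a single one.

\begin{Theorem}\label{th:FS}
Let $f$ have dimension $n\ge3$ and at most $\max(2n,3n-4)$ terms. Then $f$ is reducible if and only if one of the following holds.
\begin{enumerate}
\item $f$ is divisible by a binomial.
\item $n=3$ and $f=u_0\big((u_1+u_2)^2-(u_3+u_4)^2\big)$ for some terms $u_0,\dots,u_4$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Both conditions imply reducibility. For $n\ge4$, the converse is Theorem~\ref{th:structure} with $b=2$.

Let $n=3$, and suppose that $f$ is reducible and has no binomial factor. By Theorem~\ref{th:product}, it has exactly six terms, say $f=\sum_{i=1}^6c_ix^{a_i}$ with $a_i\in\ZZ^3$. The proof of that theorem shows that $\Sigma:=\Sigma_{(1,1,1)}$ has positive dimension. Choose a face $F$ such that $\Sigma\cap O_F$ contains an irreducible curve $Y$.

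\smallskip\noindent\emph{The curve lies in $T$.}
A nonzero polynomial in one variable has finitely many zeros, so $F$ is not an edge. Suppose that $F$ is a facet. Then $f|_F$ has dimension two and at most five terms. It is singular along $Y$, so it is divisible by $g^2$ for an irreducible $g$. Lemma~\ref{lem:square} excludes $\dim g=2$. If $\dim g=1$, then $f|_F$ has at least two slices along $V(g)$. Each has a repeated nonzero root, and hence at least three terms. This is again impossible, so $Y\subset T$.

\smallskip\noindent\emph{The support consists of two collinear triples.}
Let $K\subset\CC^6$ be the space of vectors $u$ with $\sum u_i=0$ and $\sum u_ia_i=0$. It has dimension two and is defined over $\QQ$. There are thus vectors $\beta_1,\dots,\beta_6\in\ZZ^2$ that span $\RR^2$ and satisfy
\[
K=\{(\beta_1\cdot\lambda,\dots,\beta_6\cdot\lambda)\mid\lambda\in\CC^2\}.
\]
For $x\in Y$, the vector $u(x):=(c_ix^{a_i})_{i}$ lies in $K$. In particular, no $\beta_i$ is zero. The map $T\to\PP^5$ given by $x\mapsto[u(x)]$ has finite fibers, so the image of $Y$ is dense in the line $\PP(K)$.

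For $j=1,2$, the integer vector $(\beta_{1j},\dots,\beta_{6j})$ lies in $K$. Hence $\prod_iu_i(x)^{\beta_{ij}}$ does not depend on $x$, and the rational function
\[
\prod_{i=1}^6(\beta_i\cdot\lambda)^{\beta_{ij}}
\]
on $\PP^1$ is constant. Group the $\beta_i$ into classes of parallel vectors. Considering zeros and poles, we see that the vectors in each class sum to zero. There are at least two classes, and each has at least two elements.

Suppose that there are three classes. We may assume that $\beta_{2k-1}=-\beta_{2k}$ for $k=1,2,3$. The three vectors $a_{2k}-a_{2k-1}$ then have a two-dimensional space of linear relations, so they are multiples of one primitive vector $e$. At a point $q\in Y$, the three binomials $u_{2k-1}(x)+u_{2k}(x)$ vanish. Each is thus divisible by $x^e-q^e$, and so is $f$. This was excluded.

There are therefore two classes. Taking $\lambda\ne0$ orthogonal to one class gives an affine dependence among the points $a_i$ of the other. Two distinct points are affinely independent, so each class consists of three collinear points. The two lines are skew, since $\dim f=3$.

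\smallskip\noindent\emph{The two trinomials are squares.}
After a monomial change of variables and multiplication by a term, we have
\[
f=A(x_1,x_2)-x_3^k\,B(x_1,x_2),\qquad k\ge1,
\]
where $A$ and $B$ are trinomials of dimension one with $V(A)\ne V(B)$. They are coprime, so $x_3^k-A/B$ is reducible over $\CC(x_1,x_2)$ by Gauss's lemma. This field contains all roots of unity, so by Capelli's theorem $A/B$ is an $\ell$th power in it for some prime $\ell$ dividing $k$.

Each irreducible factor of $A$ or $B$ thus has multiplicity divisible by $\ell$. A nonzero root of a trinomial in one variable has multiplicity at most two, by a Vandermonde determinant. Hence $\ell=2$, and each of $A$ and $B$ is a term times the square of a polynomial of dimension one. If a polynomial in one variable has at least three terms, then the two lowest and the two highest terms of its square are four distinct terms. Consequently $A=uA_1^2$ and $B=u'B_1^2$, where $u,u'$ are terms and $A_1,B_1$ are binomials. Since $A/B$ is a square and $k$ is even, $x_3^ku'/u$ is the square of a term. This gives (2).
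\end{proof}

For $n\ge4$, the number $3n-4$ cannot be increased, by Example~\ref{ex:segre} with $b=2$.

\subsection{Substitution of Powers}
We return to the question of Ritt and Gourin. The following criterion holds for all exponents at once.

\begin{Theorem}\label{th:powers}
Let $f$ be irreducible of dimension $n$ with $t(f)<\tau(n)$. Then $f(x_1^{q_1},\dots,x_N^{q_N})$ is irreducible for all positive integers $q_1,\dots,q_N$. For every $n\ge1$, this fails for some irreducible polynomial of dimension $n$ with $\tau(n)$ terms.
\end{Theorem}

\begin{proof}
Let $\pi(x):=(x_1^{q_1},\dots,x_N^{q_N})$. The polynomial $f\circ\pi$ has dimension $n$ and $t(f)$ terms. Let $p$ be one of its irreducible factors. The map $\pi$ is finite and $f$ is irreducible, so $\pi$ maps the zero set of $p$ onto that of $f$. The zero set of $f\circ\pi$ is therefore the union of the translates of $\{p=0\}$ by the kernel of $\pi$.

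Up to units, every irreducible factor of $f\circ\pi$ is thus a translate of $p$. All these factors have the same space $V(p)$, so they all have dimension $n$. If $f\circ\pi$ were reducible, Theorem~\ref{th:product} would give $t(f)\ge\tau(n)$.

For the second statement, take $A$ and $B$ as in Example~\ref{ex:squares}. The polynomial $A^2-x_nB^2$ is irreducible, as it is linear in $x_n$ with coprime coefficients. It has $\tau(n)$ terms, and it factors when $x_n$ is replaced by $x_n^2$.
\end{proof}

\subsection{Further Examples}
Our bounds apply when the Newton polytope is decomposable, and they are uniform in the degree.

\begin{Example}
Suppose that $\newt{f}$ is a simplex of dimension $n$, or a simplicial polytope of dimension $n\ge3$. Each of its Minkowski summands is then a point or is homothetic to it~\cite{Shephard}. Every factor of $f$ that is not a term has dimension $n$, so $f$ is irreducible whenever $t(f)<\tau(n)$.

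As $\tau(n)=n+1+\lfloor n^2/4\rfloor$, a reducible polynomial whose Newton polytope is an $n$-simplex has at least $\lfloor n^2/4\rfloor$ terms besides those at the vertices. Example~\ref{ex:squares} attains this number. \hfill$\diamond$
\end{Example}

\begin{Example}
Von zur Gathen and Kaltofen~\cite{GK} asked how many terms a factor of a sparse polynomial can have. Let $f\in\CC[x_1,\dots,x_N]$ have $t$ terms and degree at most $D$ in each variable. The general bound of~\cite{BSV} is $t^{O(D^2\log N)}$. If $\dim f=n\ge2$ and $t<\tau(n)$, then every factor of $f$ has at most
\[
t\,(D+1)^{2t/n}
\]
terms. This is polynomial in both $t$ and $D$ when $t/n$ is bounded.

To see this, write $f=ph$ as in Theorem~\ref{th:structure}, with $d:=\dim h<n/2$. Lemma~\ref{lem:slices} gives $d<2t/n$. A factor of $f$ either divides $h$ or is the quotient of $f$ by a factor of $h$. In both cases it has at most $t$ slices along $V(h)$. The exponents of each slice lie in an affine subspace of dimension $d$. Such a subspace projects injectively onto some $d$ coordinates, so it contains at most $(D+1)^d$ points of $\{0,\dots,D\}^N$. \hfill$\diamond$
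\end{Example}

\end{document}
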